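\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\oA}{\mathcal{A}}
\newcommand{\oF}{\mathcal{F}}
\newcommand{\oG}{\mathcal{G}}
\newcommand{\oK}{\mathcal{K}}
\newcommand{\oL}{\mathcal{L}}
\newcommand{\oM}{\mathcal{M}}
\newcommand{\oN}{\mathcal{N}}
\newcommand{\oP}{\mathcal{P}}
\newcommand{\oR}{\mathcal{R}}
\newcommand{\oDR}{\mathcal{DR}}
\newcommand{\oMDA}{\mathcal{MDA}}
\newcommand{\oMDP}{\mathcal{MDP}}
\newcommand{\oMDR}{\mathcal{MDR}}
\newcommand{\oEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\Fr}[1]{\mathbb{F}(#1)}
\newcommand{\FrM}[2]{#1\langle #2\rangle}
\newcommand{\dd}{\partial}
\newcommand{\oo}{\circ}
\newcommand{\ot}{\otimes}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\id}{\mathsf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}

\swapnumbers
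\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\newtheorem{convention}[definition]{Convention}

\title{A short proof that Gerstenhaber-Schack diagram cohomology is operadic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give elementary proofs of two theorems of Doubek: operadic cohomology is an $\Ext$ of
operadic modules, and for a diagram of associative algebras it equals the Gerstenhaber-Schack
cohomology. The first is reduced to the fact that each vertex of a rooted tree has its own output
edge. The second then follows from one filtration of a complex of words.
\end{abstract}

\section{Introduction}

Markl's operadic cohomology \cite{Cot} of an algebra over an operad $\oA$ is computed from a free
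resolution of $\oA$. When $\oA$ is the coloured operad for diagrams of associative algebras, such
a resolution is difficult to write down; see \cite{D2}, and \cite{Her} for the related case of
prestacks. Gerstenhaber and Schack \cite{GS} had earlier defined a cohomology of diagrams by an
explicit bicomplex. Fr\'egier, Markl and Yau \cite{FMY} identified the two theories for a single
morphism, and Doubek \cite{D} did so for diagrams of any shape.

Doubek's argument, which develops an idea of Markl \cite{IB}, has two parts. First, the
augmented operadic cohomology of algebras over any operad $\oA$ is $\Ext$ out of a certain
$\oA$-module $\oMDA$. Second, the Gerstenhaber-Schack formulas define a free resolution of
$\oMDA$ for the operad of diagrams.

Both parts are laborious in \cite{D}. The first resolves the whole operad of algebras with a
derivation, using three spectral sequences and a K\"unneth formula for free products. The second
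uses a fourth spectral sequence, a normal form that is unique only modulo a further quotient, the
minimal model of the associative operad, and the bar-cobar resolution of the indexing category.

We keep Doubek's plan and his two resolutions, and replace the proofs that they are resolutions.
For the first, we stay among modules. Over a free operad the module in question is the cone of a
map from trees with a marked vertex to trees with a marked edge, and this map is visibly
injective. For the second, we write down a basis of words and filter it by the number of letters
that enter the generator. The lowest step is a bar resolution, and the higher quotients are
contracted by splitting off one letter. This gives Theorems \ref{ThmExt} and \ref{ThmGS} in the
full generality of \cite{D}. The only homological tools are the K\"unneth formula over a field,
long exact sequences and the comparison of free resolutions.

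Several ingredients are known. The description of $\oMDA$ in Lemma \ref{LemMarked} matches the
module by which Hoang \cite{H1,H2} and Harpaz and Hoang \cite{HH} describe the cotangent complex
of an operad. They obtain an analogue of Theorem \ref{ThmExt} for Quillen cohomology by means of
tangent model categories, which we do not need. Lemma \ref{LemTrees} is an operadic version of
the two-term bimodule resolution of a tensor algebra. The two contractions in Lemma \ref{LemGS}
are the classical ones for the bar resolution and for the bar construction of a tensor algebra.
Our contribution is the reduction of both theorems to these simple facts.

\begin{convention}
As in \cite{D}, operads are non-symmetric and coloured. They may have operations of arity $0$,
and they need not be augmented.
\end{convention}

\tableofcontents
\bigskip

\textbf{Section \ref{SecBasics}} fixes the notation for operadic modules and their resolutions.

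In \textbf{Section \ref{SecOC}}, we state the definition of the augmented operadic cohomology,
describe $\oMDA$ explicitly and prove the $\Ext$ formula.

In \textbf{Section \ref{SecGS}}, we turn to diagrams and prove the main theorem.

\section{Basics}\label{SecBasics}

We use the following notation; see \cite{LV} for generalities on operads.
\begin{itemize}
\item $k$ is a field, of any characteristic, and $C$ is a set of colours.
\item A \emph{collection} $Y$ consists of graded vector spaces $Y\binom{c}{c_1,\ldots,c_n}$, where
$n\geq0$, $c$ is the output colour and $c_1,\ldots,c_n$ are the input colours. Its degree $j$
part is $Y_j$.
\item Differentials $\dd$ have degree $-1$. A \emph{quism} is a quasi-isomorphism.
\item Operads are dg and, except for endomorphism operads $\oEnd_A$, non-negatively graded.
Their units are $\id_c$.
\item $\Fr{X}$ is the free graded operad on a collection $X$.
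\end{itemize}

\subsection{Operadic modules}

Let $\oP$ be an operad. A \textbf{$\oP$-module} is a dg collection $\oM$ with compositions
$a\oo_i m$ and $m\oo_i a$, for $a\in\oP$ and $m\in\oM$. They satisfy the associativity, unit and
Leibniz rules of a dg operad, with exactly one entry taken from $\oM$. These are the
infinitesimal bimodules of \cite{MV}. An operad receiving a morphism from $\oP$ is a
$\oP$-module.

The free graded module $\FrM{\oP}{Y}$ on a collection $Y$ is the direct sum, over all matching
choices of colours and of a position $i$, of the tensor products of components whose elements
$a\ot y\ot b_1\ot\cdots\ot b_m$ represent
\begin{equation}\label{EqFree}
a\oo_i\bigl(y\oo(b_1,\ldots,b_m)\bigr),\qquad a,b_1,\ldots,b_m\in\oP,\quad y\in Y.
\end{equation}
For $\oP=\Fr{X}$, it is spanned by planar rooted trees with one vertex labelled by $Y$ and all
others by $X$.

A \textbf{derivation} $\theta:\oP\to\oM$ is a homogeneous map of collections with
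\[
\theta(a\oo_i b)=\theta(a)\oo_i b+(-1)^{|\theta||a|}a\oo_i\theta(b).
\]
A derivation on $\Fr{X}$ is determined by its values on $X$, which are arbitrary. Both the
derivations and the space $\Hom_\oP(\oN,\oM)$ of graded module maps carry the differential
\begin{equation}\label{EqDelta}
\delta\theta:=\theta\dd-(-1)^{|\theta|}\dd\theta.
\end{equation}
We grade these complexes cohomologically, placing maps of degree $-n$ in degree $n$.

\subsection{Resolutions of modules}

A \textbf{free resolution} of a module $\oN$ is a quism of modules
$\oF=(\FrM{\oP}{Y},\dd)\to\oN$ with $Y$ non-negatively graded. For degree reasons,
\begin{equation}\label{EqTriang}
\dd Y_j\subset\FrM{\oP}{Y_{<j}}.
\end{equation}
As usual, $\Ext^*_\oP(\oN,\oM):=H^*\Hom_\oP(\oF,\oM)$. This is independent of $\oF$ by the
following standard lemma.

\begin{lemma}\label{LemCompare}
Any two free resolutions $\oF,\oF'$ of $\oN$ are homotopy equivalent as $\oP$-modules.
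\end{lemma}

\begin{proof}
If $\oM$ is acyclic, so is $\Hom_\oP(\oF,\oM)$. Indeed, given a cocycle $\theta$, we solve
$\delta\eta=\theta$ on a basis of $Y$ by induction on degree. By \eqref{EqTriang},
$\eta\dd y-\theta y$ is already defined when we reach $y$. It is a cycle, hence a boundary, and
this provides $\eta y$. Taking cones, we see that $\Hom_\oP(\oF,-)$ preserves quisms, and
similarly for $\oF'$. So between any two resolutions there is a map over $\oN$ up to homotopy,
and it is unique up to homotopy. By uniqueness, the maps $\oF\to\oF'$ and $\oF'\to\oF$ are
homotopy inverse.
\end{proof}

\section{Operadic cohomology as $\Ext$}\label{SecOC}

\subsection{The augmented complex}

Let $\Phi$ be the collection spanned by elements $\phi_c$, $c\in C$, of degree $0$ and colours
$\binom{c}{c}$. We omit the index $c$. For an element $a$ of arity $n$ in an operad $\oP$, put
\[
[\phi,a]:=\phi\oo_1a-\sum_{i=1}^n a\oo_i\phi\ \in\FrM{\oP}{\Phi}.
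\]
The map $[\phi,-]$ is a derivation: in $[\phi,a]\oo_ib+a\oo_i[\phi,b]$, the two terms with $\phi$
between $a$ and $b$ cancel.

Fix an operad $\oA$, an algebra $\oA\to\oEnd_A$, and a free resolution of $\oA$, that is, a quism
of operads
\[
\rho:\oR=(\Fr{X},\dd)\to\oA.
\]
Let $\ul{X}$ be a copy of $X$ with degrees raised by $1$, and set
\[
Y:=\Phi\oplus\ul{X},\qquad \oDR:=\Fr{X\oplus Y}.
\]
Let $s:\oR\to\oDR$ be the degree $1$ derivation with $s(x)=\ul{x}$. Extend $\dd$ from $\oR$ to a
derivation of $\oDR$ by
\begin{equation}\label{EqDR}
\dd\phi:=0,\qquad \dd\ul{x}:=[\phi,x]-s(\dd x).
\end{equation}
The derivations $\dd s+s\dd$ and $[\phi,-]$ agree on $X$, hence on $\oR$. Therefore
$\dd^2\ul{x}=[\phi,\dd x]-\dd s\dd x=s\dd^2x=0$, and $\oDR$ is a dg operad. It acts on $\oEnd_A$
through the morphism $\oDR\to\oA$ that extends $\rho$ and kills $Y$.

\begin{definition}[{\cite[Section 3.3]{D}}]
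The \textbf{augmented operadic cotangent complex} $C^*_{aug}(A,A)$ consists of the derivations
$\oDR\to\oEnd_A$ that vanish on $X$, with the differential \eqref{EqDelta}. Its cohomology
$H^*_{aug}(A,A)$ is the \textbf{augmented operadic cohomology} of $A$.
\end{definition}

The unaugmented complex is the shifted complex of derivations $\oR\to\oEnd_A$. The map
$\theta\mapsto\theta s$ identifies it with the subcomplex of cochains vanishing on $\Phi$.

\subsection{Operations with a marked input}

For any operad $\oP$, let $\oMDP$ be the quotient of $\FrM{\oP}{\Phi}$, with $\dd\phi=0$, by the
submodule generated by all $[\phi,a]$, $a\in\oP$. For $\oP=\oA$ this is the module $\oMDA$ of
\cite{D}.

\begin{lemma}\label{LemMarked}
The map $(a_1,\ldots,a_n)\mapsto\sum_i a_i\oo_i\phi$ is an isomorphism of complexes
\[
\oP\binom{c}{c_1,\ldots,c_n}^{\oplus n}\cong\oMDP\binom{c}{c_1,\ldots,c_n}.
\]
\end{lemma}

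\begin{proof}
The map is onto, because the relation $[\phi,b]=0$ moves $\phi$ to the inputs of
$a\oo_i(\phi\oo_1b)$.

For injectivity, let $\oL$ be the collection spanned by the tensors $a\ot\ell$, where $a\in\oP$
has arity $n$ and $\ell$ is a linear form in variables $z_1,\ldots,z_n$, one for each input. For
$b$ of arity $m$, set
\begin{align*}
a\oo_i(b\ot\ell)&:=(a\oo_ib)\ot\ell(z_i,\ldots,z_{i+m-1}),\\
(a\ot\ell)\oo_ib&:=(a\oo_ib)\ot\ell(z_1,\ldots,z_{i-1},\,z_i+\cdots+z_{i+m-1},\,z_{i+m},\ldots).
\end{align*}
In an iterated composition, each variable of $\ell$ is replaced by the sum of the variables of
the final inputs that feed into it. This does not depend on the order of composing, so $\oL$ is a
$\oP$-module. The module map $\FrM{\oP}{\Phi}\to\oL$ with $\phi_c\mapsto\id_c\ot z_1$ sends
$a\oo_i\phi$ to $a\ot z_i$ and $\phi\oo_1a$ to $a\ot(z_1+\cdots+z_n)$. Hence it factors through
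$\oMDP$, and it recovers the $a_i$ from $\sum_ia_i\oo_i\phi$.
\end{proof}

\subsection{A resolution of $\oMDA$}

The trees in $\oDR$ with exactly one vertex labelled by $Y$ span the free $\oR$-module
\[
\oK_\oR:=\FrM{\oR}{Y},
\]
which is closed under $\dd$ by \eqref{EqDR}. Let $\rho_*:\FrM{\oR}{Y}\to\FrM{\oA}{Y}$ apply $\rho$
to the factors $a,b_1,\ldots,b_m$ in \eqref{EqFree}. Give $\oK_\oA:=\FrM{\oA}{Y}$ the differential
with $\dd y:=\rho_*(\dd y)$ for $y\in Y$. Then $\dd\rho_*=\rho_*\dd$ by the Leibniz rule, and so
$\dd^2=0$ on $Y$ and on $\oK_\oA$.

A cochain in $C^*_{aug}(A,A)$ and a module map $\oK_\oA\to\oEnd_A$ are both given by arbitrary
values on $Y$. They are evaluated on $\dd y$ by the same rule. Thus
\begin{equation}\label{EqAug}
C^*_{aug}(A,A)=\Hom_\oA(\oK_\oA,\oEnd_A).
\end{equation}
For $\oP=\oR$ or $\oA$, the formulas $\varepsilon(\phi)=\phi$ and $\varepsilon(\ul{x})=0$ define a
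module map $\varepsilon:\oK_\oP\to\oMDP$. It commutes with the differentials by \eqref{EqDR}.

\begin{lemma}\label{LemTrees}
$\varepsilon:\oK_\oR\to\oMDR$ is a quism.
\end{lemma}

\begin{proof}
By \eqref{EqDR}, $\oK_\oR=\FrM{\oR}{\Phi}\oplus\FrM{\oR}{\ul{X}}$ is the mapping cone of the module
map
\[
\kappa:\FrM{\oR}{\ul{X}}\to\FrM{\oR}{\Phi},\qquad\kappa(\ul{x})=[\phi,x].
\]
Since $[\phi,-]$ is a derivation, the image of $\kappa$ contains $[\phi,r]$ for all $r\in\oR$. So
the cokernel of $\kappa$ is $\oMDR$, and it suffices to show that $\kappa$ is injective.

Choose a homogeneous basis of each component of $X$. Then $\oR$ has a basis of labelled planar
rooted trees $T$. We count the root and the leaves among the edges; a unit is a tree with one
edge and no vertex. The module $\FrM{\oR}{\ul{X}}$ has a basis of pairs $(T,v)$, where $v$ is the
underlined vertex. The module $\FrM{\oR}{\Phi}$ has a basis of pairs $(T,e)$, where $e$ is the edge
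on which $\phi$ is inserted. If $e_v$ is the output edge of $v$, then
\[
\pm\kappa(T,v)=(T,e_v)-\sum_{e\text{ input of }v}(T,e).
\]
In a nonzero combination of pairs $(T,v)$, pick one that occurs with $v$ as close to the root as
possible. The edge $e_v$ is the output of no other vertex, and it can be an input only of a
vertex closer to the root. Hence $(T,e_v)$ has a nonzero coefficient in the image.
\end{proof}

\begin{theorem}\label{ThmExt}
For every operad $\oA$ and every free resolution $\oR$ of it, $\varepsilon:\oK_\oA\to\oMDA$ is a
free resolution. Consequently, for every $\oA$-algebra $A$,
\[
H^*_{aug}(A,A)\cong\Ext^*_\oA(\oMDA,\oEnd_A).
\]
\end{theorem}

\begin{proof}
Consider the commutative square
\[
\begin{array}{ccc}
\oK_\oR&\xrightarrow{\ \varepsilon\ }&\oMDR\\
{\scriptstyle\rho_*}\big\downarrow&&\big\downarrow{\scriptstyle\rho_*}\\
\oK_\oA&\xrightarrow{\ \varepsilon\ }&\oMDA.
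\end{array}
\]
The top map is a quism by Lemma \ref{LemTrees}. The right one is a direct sum of components of
$\rho$ by Lemma \ref{LemMarked}, so it is a quism too.

For the left one, filter $\oK_\oP$, where $\oP=\oR$ or $\oA$, by the submodules
$\FrM{\oP}{Y_{\leq j}}$. By \eqref{EqTriang}, the successive quotients are $\FrM{\oP}{Y_j}$ with
$\dd Y_j=0$. By \eqref{EqFree}, $\rho_*$ acts on them as a direct sum of maps
$\rho\ot\id\ot\rho^{\ot m}$, which are quisms by the K\"unneth formula. The filtration is finite
in each degree, so $\rho_*$ is a quism.

Hence the bottom map is a quism. The formula follows from \eqref{EqAug}.
\end{proof}

\section{Diagram cohomology is operadic cohomology}\label{SecGS}

\subsection{The operad of diagrams}

Let $\cC$ be a small category, with set of objects $C$. Let $\Sigma^p$ be the set of strings
$\sigma=(\xleftarrow{f_p}\cdots\xleftarrow{f_1})$ of composable morphisms, identities allowed, with
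$\Sigma^0=C$. Write $I(\sigma)$ for the source of $\sigma$, $O(\sigma)$ for its target and
$\ul{\sigma}=f_p\cdots f_1$ for its composite, which is an identity if $p=0$. The face $\sigma_0$
omits $f_1$, the face $\sigma_p$ omits $f_p$, and for $0<i<p$ the face $\sigma_i$ composes
$f_{i+1}$ with $f_i$.

From now on, $\oA$ is the operad in degree $0$ generated by the morphisms of $\cC$ and by
associative products $\mu=\mu_c$, $c\in C$. The morphisms compose as in $\cC$, the identities are
the units, and $f\oo\mu=\mu\oo(f,f)$. An $\oA$-algebra in degree $0$ is a \textbf{diagram}, that
is, a functor $D$ from $\cC$ to associative algebras.

Fix input colours $c_1,\ldots,c_n$ and variables $t_1,\ldots,t_n$. A \textbf{letter} in an object
$c$ is a symbol $gt_l$ with $g:c_l\to c$. A \textbf{word} in $c$ is a finite sequence of letters
in $c$. Morphisms act on words letter by letter, so the nonempty words span a diagram of algebras
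under concatenation.

The relations of $\oA$ turn every composite of generators into an iterated product of morphisms
$g_1,\ldots,g_n$. Its value on $t_1,\ldots,t_n$ in the diagram of words is $g_1t_1\cdots g_nt_n$,
so these products are linearly independent. Thus $\oA\binom{c}{c_1,\ldots,c_n}$ has the basis
\begin{equation}\label{EqWords}
g_1t_1\cdots g_nt_n,\qquad g_l:c_l\to c\quad(n\geq1),
\end{equation}
and operadic composition is substitution of words.

\subsection{The Gerstenhaber-Schack complex}

For a diagram $D$ and $p,q\geq0$, let
\[
C^{p,q}_{GS}(D,D):=\prod_{\sigma\in\Sigma^p}
\Hom_k\bigl(D(I(\sigma))^{\ot(q+1)},D(O(\sigma))\bigr).
\]
As in \cite{D}, there are no Hochschild cochains of arity $0$. Let $\sigma\in\Sigma^p$. For
$\theta$ in $C^{p-1,q}_{GS}$ and in $C^{p,q-1}_{GS}$ respectively, put
\begin{align*}
(\delta_H\theta)_\sigma&:=\theta_{\sigma_0}\oo(f_1,\ldots,f_1)
+\sum_{i=1}^{p-1}(-1)^i\theta_{\sigma_i}+(-1)^pf_p\oo\theta_{\sigma_p},\\
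(\delta_V\theta)_\sigma&:=\mu\oo(\ul{\sigma},\theta_\sigma)
+\sum_{j=1}^{q}(-1)^j\theta_\sigma\oo_j\mu+(-1)^{q+1}\mu\oo(\theta_\sigma,\ul{\sigma}).
\end{align*}
The total complex $C^*_{GS}(D,D)$ has the differential $\delta_H+(-1)^p\delta_V$, and its
cohomology is $H^*_{GS}(D,D)$.%
\footnote{In \cite{D}, the two differentials on $C^{p,q}_{GS}$ carry extra factors $(-1)^{p+1}$
and $(-1)^q$, if the index $n$ in the Hochschild differential there is read as the arity.
Multiplying $C^{p,q}_{GS}$ by $(-1)^{p(p+1)/2+q(q-1)/2}$ identifies the two complexes.}

\begin{theorem}\label{ThmGS}
For every small category $\cC$, every diagram $D$ on $\cC$ and every free resolution of $\oA$,
the complexes $C^*_{GS}(D,D)$ and $C^*_{aug}(D,D)$ are homotopy equivalent. In particular,
\[
H^*_{GS}(D,D)\cong H^*_{aug}(D,D).
\]
\end{theorem}

We prove this by reading the formulas above as a second resolution of $\oMDA$.

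\subsection{The Gerstenhaber-Schack resolution}

Let $\oG$ be the free $\oA$-module on generators $x^q_\sigma$, for $\sigma\in\Sigma^p$ and
$p,q\geq0$. The generator $x^q_\sigma$ has degree $p+q$, output colour $O(\sigma)$ and $q+1$
inputs of colour $I(\sigma)$. Set $\dd:=\dd_H+(-1)^p\dd_V$, where the module maps $\dd_H,\dd_V$ are
given by
\begin{align*}
\dd_Hx^q_\sigma&:=x^q_{\sigma_0}\oo(f_1,\ldots,f_1)
+\sum_{i=1}^{p-1}(-1)^ix^q_{\sigma_i}+(-1)^pf_p\oo x^q_{\sigma_p},\\
\dd_Vx^q_\sigma&:=\mu\oo(\ul{\sigma},x^{q-1}_\sigma)
+\sum_{j=1}^{q}(-1)^jx^{q-1}_\sigma\oo_j\mu+(-1)^{q+1}\mu\oo(x^{q-1}_\sigma,\ul{\sigma}),
\end{align*}
with $\dd_H=0$ for $p=0$ and $\dd_V=0$ for $q=0$. By construction,
\begin{equation}\label{EqGS}
C^*_{GS}(D,D)=\Hom_\oA(\oG,\oEnd_D).
\end{equation}

By \eqref{EqFree} and \eqref{EqWords}, the component $\oG\binom{c}{c_1,\ldots,c_n}$ has the basis
\begin{equation}\label{EqBasis}
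u\cdot h\,x_\sigma[w_0|\cdots|w_q]\cdot v.
\end{equation}
Here $h:O(\sigma)\to c$ is a morphism, $u$ and $v$ are possibly empty words in $c$, and the $w_j$
are nonempty words in $I(\sigma)$. The variables, read from left to right, are $t_1,\ldots,t_n$.
In this basis, $\dd_H=\sum_{i=0}^p(-1)^id^H_i$ for $p\geq1$ and
$\dd_V=\sum_{j=0}^{q+1}(-1)^jd^V_j$ for $q\geq1$, where:
\begin{itemize}
\item $d^H_i$ replaces $\sigma$ by $\sigma_i$. In addition, $d^H_0$ applies $f_1$ to every $w_j$,
and $d^H_p$ replaces $h$ by $hf_p$.
\item $d^V_j$ erases the $j$-th bar, for $1\leq j\leq q$.
\item $d^V_0$ removes $w_0$ and replaces $u$ by $u\cdot(h\ul{\sigma}w_0)$. Symmetrically,
$d^V_{q+1}$ removes $w_q$ and replaces $v$ by $(h\ul{\sigma}w_q)\cdot v$.
\end{itemize}
Each family consists of the faces of a two-sided bar construction, so $\dd_H^2=\dd_V^2=0$. The
two families commute, because the $d^H_i$ respect concatenation and do not change the words
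$h\ul{\sigma}w_j$. Hence $\dd^2=0$.

Identify $x^0_c$ with $\phi_c$, so that $\oG_0=\FrM{\oA}{\Phi}$. The generators of degree $1$
satisfy $\dd x^0_f=[\phi,f]$ and $\dd x^1_c=-[\phi,\mu_c]$. So the projection of $\oG_0$ onto
$\oMDA$ defines a map of dg modules $\varepsilon:\oG\to\oMDA$.

\begin{lemma}\label{LemGS}
$\varepsilon:\oG\to\oMDA$ is a quism.
\end{lemma}

\begin{proof}
We work in one component $\binom{c}{c_1,\ldots,c_n}$. Define the \textbf{width} of
\eqref{EqBasis} as the total number of letters in $w_0,\ldots,w_q$. The outer faces $d^V_0$ and
$d^V_{q+1}$ lower the width, and all other faces preserve it. So the elements of width at most $r$
span a subcomplex $\fF_r$, and $\fF_n$ is the whole component. It suffices to show that
$\varepsilon$ is a quism on $\fF_1$ and that $\fF_r/\fF_{r-1}$ is acyclic for $r\geq2$.

\emph{Width $1$.} Here $q=0$ and $w_0=gt_l$ is a single letter. The differential does not change
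$l$, $u$ or $v$. With these fixed, a basis element of degree $p$ is a string
\[
c\xleftarrow{h}\cdot\xleftarrow{f_p}\cdots\xleftarrow{f_1}\cdot\xleftarrow{g}c_l,
\]
and $\dd$ is the alternating sum of the compositions of adjacent arrows. By Lemma
\ref{LemMarked}, $\oMDA$ has a basis of words \eqref{EqWords} with one marked letter. These are
indexed by the same triples $(l,u,v)$ together with one arrow $c\leftarrow c_l$, and $\varepsilon$
sends the string $(h,g)$ to the arrow $hg$. Appending the identity of $c_l$ at the right end of
each string contracts this augmented complex. So $\varepsilon$ is a quism on $\fF_1$.

\emph{Width $r\geq2$.} In $\fF_r/\fF_{r-1}$ the outer faces vanish, so
$\dd_V=\sum_{j=1}^q(-1)^jd^V_j$. Let $\tau$ insert a bar after the first letter $y$ of $w_0$,
leaving $u,h,\sigma,v$ unchanged:
\[
\tau[yw|w_1|\cdots|w_q]:=[y|w|w_1|\cdots|w_q]\quad(w\text{ nonempty}),\qquad
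\tau[y|w_1|\cdots|w_q]:=0.
\]
We claim that $\dd_V\tau+\tau\dd_V=-\id$. If $w_0=yw$ with $w$ nonempty, then $d^V_1\tau$ is the
identity and $d^V_{j+1}\tau=\tau d^V_j$ for $1\leq j\leq q$, so the remaining terms cancel. If
$w_0=y$, then $q\geq1$ because $r\geq2$. In this case $\tau$ and the $\tau d^V_j$ with $j\geq2$
vanish, while $\tau d^V_1$ is the identity. This proves the claim.

Finally, $\tau$ commutes with $\dd_H$, since morphisms send letters to letters. Therefore
$(-1)^{p+1}\tau$ is a contracting homotopy for $\dd=\dd_H+(-1)^p\dd_V$.
\end{proof}

\begin{example}
The first step of the contraction is the Leibniz rule. For $c_1=c_2=c$,
\[
\dd\,x_c[t_1|t_2]=t_1\cdot x_c[t_2]-x_c[t_1t_2]+x_c[t_1]\cdot t_2,
\]
so $x_c[t_1t_2]$, of width $2$, is homologous to a sum of two elements of width $1$.
\end{example}

\begin{proof}[Proof of Theorem \ref{ThmGS}]
By Theorem \ref{ThmExt} and Lemma \ref{LemGS}, both $\oK_\oA$ and $\oG$ are free resolutions of
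$\oMDA$. They are homotopy equivalent by Lemma \ref{LemCompare}. Apply $\Hom_\oA(-,\oEnd_D)$ and
use \eqref{EqAug} and \eqref{EqGS}.
\end{proof}

\begin{remark}
The two resolutions have the same degree $0$ part $\FrM{\oA}{\Phi}$ and the same map
$\varepsilon$ on it. Their parts of positive degree are therefore, after a shift, free resolutions
of the same kernel. By Lemma \ref{LemCompare} again, the unaugmented operadic cohomology of $D$ is
the cohomology of the Gerstenhaber-Schack complex with $C^{0,0}_{GS}$ deleted.
\end{remark}

\end{document}
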